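\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\LL}{\mathfrak L}
\newcommand{\hL}{\widehat{\mathfrak L}}
\newcommand{\cF}{\mathcal F}
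\newcommand{\cE}{\mathcal E}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[Arbitrary truncations of twisted current algebras]{The strong Macdonald theorem for arbitrary truncations of twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a diagram automorphism of order $k>1$ of a simple Lie algebra $\lie g$, and let $\LL(N)$ be the quotient of the twisted current algebra $\lie g[z]^\sigma$ by the terms of degree at least $N$. We compute the cohomology ring of $\LL(N)$, with its grading by powers of $z$, for every $N$ not divisible by $k$. This answers a question of Slofstra, who treated the multiples of $k$. For the involutions of the classical Lie algebras the ring is an exterior algebra. For $E_6$ and for triality it has an additional even generator of square zero. As a consequence we determine exactly when the twisted form of Hanlon's Property M holds. The proof uses a Koszul complex of invariants, whose generators are selected by a linear functional on the roots.
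\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the cohomology of truncated current algebras. Hanlon conjectured in \cite{Ha1} that, for a simple Lie algebra $\lie g$, the cohomology of $\lie g[z]/(z^N)$ is an exterior algebra on explicit generators. He observed that this would imply Macdonald's constant term identity \cite{Mac}. This \emph{strong Macdonald conjecture} was proved by Fishel, Grojnowski and Teleman \cite{FGT}, following a strategy of Feigin \cite{Fe}. One consequence is that the Betti numbers do not change when $z^N$ is deformed to a polynomial with distinct roots, which Hanlon called Property~M \cite{Ha2}.

Slofstra \cite{Sl} extended the theorem to parahoric subalgebras of twisted loop algebras, under the assumption that $N$ is a multiple of the order $k$ of the twist. In the introduction to \cite{Sl} he asked for the cohomology of $\lie g[z]^\sigma/(z^N)$ when $k$ does not divide $N$. As far as we know the question has remained open, and we answer it here in all cases. There is a real difference between the two situations. When $k$ divides $N$, the terms of degree at least $N$ form a shifted copy of the current algebra, and a generic element of this ideal has a regular leading coefficient. Otherwise the leading coefficient lies in a non-trivial eigenspace of $\sigma$ and, except in type $A_{2n}$, is never regular. The $z$-degrees of the generators then change, and in two cases so does the structure of the ring.

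Our approach resembles the work of Chari and Greenstein \cite{CG} on the truncation $\lie g[z]/(z^2)$. They use the Koszul complex of a symmetric algebra to turn homological questions into questions about invariants. They then choose a linear functional $\xi$ on the roots and retain those invariants whose degree is extremal for $\xi$, that is, for which a certain inequality between weights and degrees is an equality. For us $\xi$ records the least degree in which each simple root occurs in the ideal. It selects a family of invariants and shows that they are independent. A count of degrees then shows that the family is complete in the classical types and needs one more function in the two exceptional cases.

Several ingredients are borrowed. Resolving the truncation by a Koszul complex is the idea of \cite{Fe}. The Laplacian calculation is modelled on \cite{FGT} and \cite{Sl}. For $N\equiv0,1\pmod k$ its coefficient modules are among those considered in \cite{Sl}, and we claim no novelty for it in those cases. We give it in full because we need every $N$. The slice argument goes back to Kostant \cite{Ko}, and sums of degrees of invariants are used in a similar way in \cite{Pa}. The main new point is the determination of the invariants and basic forms on the ideal.

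Section~\ref{MR} contains the statements, two examples and the plan of the proof. In Section~\ref{HAR} we reduce the problem to the study of an algebra of basic forms. That algebra is described in Section~\ref{INV}, and the cohomology is read off from it in Section~\ref{COH}.

\section{Main results}\label{MR}

Vector spaces and algebras are over $\bc$ unless another field is named. For a graded space $U$ with finite-dimensional components, $U^\vee$ is the graded dual. The coefficient of $z^n$ in a series $f$ is written $[z^n]f$.

\subsection{}\label{MR10}
Let $\lie g$ be a finite-dimensional simple Lie algebra of rank $\ell$, with Cartan subalgebra $\lie h$, simple roots $\alpha_i$ numbered as in Bourbaki, and Chevalley generators $e_i,f_i$. Let $\sigma$ be an automorphism of order $k\in\{2,3\}$ which permutes the $e_i$ and the $f_i$ according to a symmetry of the Dynkin diagram. Fix a primitive $k$th root of unity $\zeta$ and set
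$$
\lie g_n=\{x\in\lie g:\sigma x=\zeta^nx\},\qquad \LL_n=\lie g_nz^n,\qquad \LL=\bigoplus_{n\in\bz}\LL_n,\qquad \LL_{\ge r}=\bigoplus_{n\ge r}\LL_n .
$$
Recall from \cite[Chapter 8]{Kac} that $\lie g_0$ is simple. Moreover, outside type $A_{2n}$, the automorphism $\sigma$ is the identity on the root space of every root that it fixes.

The twisted current algebra $\lie g[z]^\sigma$ is $\LL_{\ge0}$, and its truncations are
$$
\LL(N)=\LL_{\ge0}/\LL_{\ge N}=\lie g_0\ltimes(\LL_{\ge1}/\LL_{\ge N}).
$$
By the theorem of Hochschild and Serre \cite{HS} there is an isomorphism of algebras
$$
H^*(\LL(N))\cong H^*(\lie g_0)\otimes\bH(N),\qquad \bH(N)=H^*(\LL_{\ge1}/\LL_{\ge N})^{\lie g_0}.
$$
Besides the cohomological degree, $\bH(N)$ is graded by \emph{weight}, where $\LL_n^*$ has weight $n$. We say that a class has type $(i,n)$ if it has degree $i$ and weight $n$. Clearly $\bH(1)=\bc$.

\noindent{\it From now on $N\ge2$ is not divisible by $k$, and $\delta$ is the least positive integer such that $k$ divides $N+\delta$.}

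\subsection{}\label{MR30}
Choose homogeneous generators $I_1,\dots,I_\ell$ of the invariant polynomials on $\lie g$ such that $I_j(\sigma x)=\zeta^{\epsilon_j}I_j(x)$, and write $\deg I_j=m_j+1$. The following table recalls the exponents $m_j$ and the residues $\epsilon_j$ modulo $k$, and it defines integers $\kappa_j$.
$$
\begin{array}{l|l|l|l}
\lie g & m_j&\epsilon_j&\kappa_j\\ \hline
A_{2n} & j\quad(1\le j\le 2n)& j+1&0\\
A_{2n-1},\ n\ge2 & j\quad(1\le j\le 2n-1)& j+1&0\text{ if }j<n,\ \ 2\text{ if }j\ge n\\
D_{n+1},\ n\ge 3,\ k=2 & 2j-1\quad(1\le j\le n)&0&2j-2\\
 & n\quad(j=n+1)&1&n\\
E_6&1,4,5,7,8,11&0,1,0,0,1,0&0,2,2,4,4,6\\
D_4,\ k=3&1,3,3,5&0,1,2,0&0,\delta,\delta,2\delta
\end{array}
$$
We call the last two cases \emph{exceptional} and the others \emph{classical}. Note that in each case the pairs $(m_j,\epsilon_j)$ are distinct. Set
$$
p_j=Nm_j+\kappa_j,\qquad X=\{(j,n):\ n\equiv\epsilon_j\ (\mathrm{mod}\ k),\ \ p_j<n<p_j+N\}.
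$$

\begin{thm}\label{main}
For $(j,n)\in X$ let $x_{j,n}$ be a variable of type $(2m_j+1,n)$. There are the following isomorphisms of bigraded algebras.
\begin{enumerate}[{\rm(i)}]
\item In the classical cases, $\bH(N)$ is the exterior algebra on the $x_{j,n}$.
\item For $E_6$,
$$\bH(N)\cong\bc[y]/(y^2)\otimes\ext(x')\otimes\ext'.$$
Here $y$ has type $(6,3N)$, $x'$ has type $(5,2N+1)$, and $\ext'$ is the exterior algebra on all the $x_{j,n}$ except the one of type $(11,6N)$.
\item For $D_4$ and $k=3$,
$$
\bH(N)\cong\begin{cases}\bc[y]/(y^2)\otimes\ext(x')\otimes\ext',&N\equiv1\pmod 3,\\
\bc[y]/(y^2)\otimes\ext',&N\equiv2\pmod 3.\end{cases}
$$
Here $y$ has type $(4,2N)$, $x'$ has type $(3,N+1)$, and $\ext'$ is the exterior algebra on all the $x_{j,n}$ except the one of type $(7,4N)$.
\end{enumerate}
\end{thm}

\begin{rem}
Together with \cite{Sl}, this determines $H^*(\LL(N))$ for all $N$. The class $y$ comes from a $\lie g_0$-invariant polynomial on $\lie g_N$ which is not the restriction of an invariant of $\lie g$. For the pair $(E_6,F_4)$, this failure of surjectivity is one of the exceptions found by Helgason \cite{He}.
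\end{rem}

\subsection{}\label{MR50}
Write $N=kM+r$ with $0<r<k$. If $p$ is a polynomial of degree $M$ with distinct non-zero roots, then $\LL_{\ge0}/p(z^k)\LL_{\ge r}\cong\LL(r)\oplus\lie g^{\oplus M}$. For $p(t)=t^M$ the same quotient is $\LL(N)$. The twisted form of Property~M is therefore the assertion that
\begin{equation}\label{propM}
H^*(\LL(N))\cong H^*(\LL(r))\otimes H^*(\lie g)^{\otimes M}
\end{equation}
as graded vector spaces.

\begin{cor}
The isomorphism \eqref{propM} holds in the classical cases, and for $k=3$ when $N\equiv2\pmod3$. In all the remaining cases the dimension of the left hand side is exactly twice that of the right hand side.
\end{cor}

\subsection{}\label{MR70}
We give two examples. If $k=3$ and $N=2$, then $\bH(2)=(\ext\bc^7)^{G_2}$. The theorem gives generators of types $(3,3)$ and $(4,4)$, which are the invariant $3$-form and $4$-form.

For $E_6$ and $N=3$, the Lie algebra $\LL_{\ge1}/\LL_{\ge3}$ is two-step nilpotent of dimension $26+52$. Its $F_4$-invariant cohomology has generators of types
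$$
(3,4),\quad(5,7),\quad(6,9),\quad(9,15),\quad(15,26),\quad(17,29),\quad(23,40).
$$
Taking the Euler characteristic, and integrating over the compact form of $F_4$, we get
$$
\int\det(1-qg\,|\,\lie g_1)\det(1-q^2g\,|\,\lie g_0)\,dg=(1+q^9)\prod_{n\in\{4,7,15,26,29,40\}}(1-q^n).
$$
This is a case of the Macdonald--Cherednik constant term identity \cite{Che} with unequal parameters.

\subsection{}\label{MR90}
We now describe the plan of the proof. Set
$$
\lie u=\LL_{\ge1},\qquad V=\LL_{\ge N},\qquad \bM=\ext\lie u^\vee\otimes S(V^\vee),\qquad \bK=\bM^{\lie g_0}.
$$
An element $\omega\in\bM$ is a polynomial map $v\mapsto\omega(v)$ from $V$ to $\ext\lie u^\vee$, and $\LL_{\ge0}$ acts on $\bM$ in the natural way. Let $\iota(x)$ denote contraction with $x\in\lie u$. We call $\omega$ \emph{basic} if it is $\LL_{\ge0}$-invariant and
$$
\iota([w,v])\,\omega(v)=0,\qquad v\in V,\quad w\in\LL_{\ge1-N}.
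$$
The basic forms make up a subalgebra $\bB$ of $\bK$. In Section~\ref{HAR} we show that $\bH(N)$ is the cohomology of $\bB$ with respect to a Koszul differential.

For $v\in V$ and $x\in\LL$, the Laurent polynomials $I_j(v)$ and $dI_j(v)(x)$ lie in $z^{\epsilon_j}\bc[z^{\pm k}]$. For $n\equiv\epsilon_j$ put
$$
S_{j,n}(v)=[z^n]\,I_j(v),\qquad E_{j,n}(v)(x)=[z^n]\,dI_j(v)(x),\qquad x\in\lie u.
$$
These are basic, because $I_j$ is invariant.

In the exceptional cases let $\phi$ be a non-zero $\lie g_0$-invariant form on $\lie g_N$. We take it cubic on the $26$-dimensional module for $F_4$, and quadratic on the $7$-dimensional module for $G_2$. Writing $v=\sum v_nz^n$, we regard $\phi$ as the basic function $v\mapsto\phi(v_N)$. If moreover $N\equiv1\pmod k$, then
$$\eta(v)(x)=d\phi(v_N)(x_1)$$
is a basic $1$-form, since the coefficient of $z$ in $[w,v]$ is $[w_{1-N},v_N]\in[\lie g_0,v_N]$.

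Let $\cF$ consist of the $S_{j,n}$ with $n\ge p_j+N$, together with $\phi$ when it is defined. Let $\cE$ consist of the $E_{j,n}$ with $n\ge p_j+1$, together with $\eta$ when it is defined.

\begin{thm}\label{basic}
The algebra $\bB$ is the tensor product of the polynomial algebra on $\cF$ and the exterior algebra on $\cE$.
\end{thm}

\section{The Koszul complex and its harmonic forms}\label{HAR}

\subsection{}\label{HAR10}
Give $\lie u^\vee$ degree $1$ and $V^\vee$ degree $2$. Let $d$ be the Chevalley--Eilenberg differential of $\lie u$ with coefficients in $S(V^\vee)$. Let $\partial$ be the Koszul differential, $(\partial\omega)(v)=\iota(v)\omega(v)$. Both are odd derivations of $\bM$ which preserve the weight and commute with $\lie g_0$. One checks on generators that they anticommute. Each weight component of $\bM$ is finite-dimensional.

\begin{lem}
We have $\bH(N)\cong H^*(\bK,d+\partial)$ as bigraded algebras.
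\end{lem}
\begin{proof}
The cochain algebra $\ext(\lie u/V)^*$ is a differential subalgebra of $(\bM,d+\partial)$. Filter both by the sum of the exterior and polynomial degrees. On the associated graded complexes only $\partial$ survives. Since the Koszul complex $\ext V^\vee\otimes S(V^\vee)$ resolves $\bc$, the inclusion is a quasi-isomorphism. Now take $\lie g_0$-invariants.
\end{proof}

\subsection{}\label{HAR30}
Let $x\mapsto x^*$ be the antilinear anti-involution of $\LL$ which is determined by $e_i^*=f_i$ and $z^*=z^{-1}$. Together with the Killing form it defines a positive Hermitian form $\langle\cdot,\cdot\rangle$ on $\LL$, linear in the first argument. The $\LL_n$ are mutually orthogonal, and $\ad x^*$ is adjoint to $\ad x$.

Fix an orthonormal basis $x_a\in\LL_{n_a}$ of $\LL$. Let $\psi^a$ ($n_a\ge1$) and $s^a$ ($n_a\ge N$) be the dual bases of $\lie u^\vee$ and $V^\vee$. Write $\iota_a=\iota(x_a)$, and let $D(v)$ be differentiation along $v\in V$. We give $\bM$ the Hermitian form for which $\psi^a$ is adjoint to $n_a^{-1}\iota_a$ and $s^a$ is adjoint to $D(x_a)$. Thus $\lie u$ carries the form $\langle Jx,y\rangle$, where $J=z\,d/dz$.

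Let $\pi$ and $\pi_V$ be the orthogonal projections of $\LL$ onto $\lie u$ and $V$. For $u\in\LL_i$, $y\in\LL_n\subset\lie u$ and $v\in V$ set
$$
\nabla_uy=\begin{cases}\dfrac n{i+n}\,[u,y],&i>0,\\[2mm] \pi[u,y],&i\le0,\end{cases}\qquad\qquad\nabla_uv=\pi_V[u,v].
$$
Let $\nabla_u$ act on $\lie u^\vee$ and $V^\vee$ by minus the transpose, and on $\bM$ as a derivation. It follows from the definitions that $\nabla_{u^*}$ is adjoint to $\nabla_u$, that $[\nabla_u,\iota(y)]=\iota(\nabla_uy)$, and that
\begin{equation}\label{torsion}
\nabla_uy-\nabla_y(\pi u)=\pi[u,y],\qquad u\in\LL,\ y\in\lie u.
\end{equation}
Abbreviate $\nabla_a=\nabla_{x_a}$ and $\nabla_{\bar a}=\nabla_{x_a^*}$. By \eqref{torsion},
$$
d=\sum_a\psi^a\nabla_a,\qquad d^*=\sum_b n_b^{-1}\nabla_{\bar b}\,\iota_b .
$$
In this section the indices $a$ and $b$ always satisfy $n_a,n_b\ge1$. Every sum below has only finitely many non-zero terms on a given weight component. Put
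$$
\square=\sum_an_a^{-1}\nabla_{\bar a}\nabla_a,\qquad R_{ab}=[\nabla_a,\nabla_{\bar b}]-\nabla_{[x_a,x_b^*]},\qquad C_i=\sum_{n_e=i}\ad x_e^*\,\ad x_e\quad(i\in\bz).
$$

\begin{lem}
On $\bK$ we have
$$
dd^*+d^*d=\square+\sum_{a,b}n_b^{-1}\psi^aR_{ab}\,\iota_b+\sum_an_a^{-1}\psi^a\,\iota\Big(\sum_{i=-n_a}^{-1}C_ix_a\Big).
$$
\end{lem}
\begin{proof}
We have $d^*d=\square-\sum n_b^{-1}\nabla_{\bar b}\,\psi^a\iota_b\nabla_a$. Move $\psi^a$ to the left, using
$$\sum_a(\nabla_{\bar b}\psi^a)\otimes x_a=-\sum_a\psi^a\otimes\pi[x_b^*,x_a],$$
and then write $\iota_b\nabla_a=\nabla_a\iota_b-\iota(\nabla_ax_b)$. Adding $dd^*$ we obtain
\begin{multline*}
dd^*+d^*d=\square+\sum_{a,b}n_b^{-1}\psi^a[\nabla_a,\nabla_{\bar b}]\iota_b+\sum_{a,b}n_b^{-1}\psi^a\nabla_{\bar b}\,\iota(\nabla_ax_b)\\
+\sum_{n_b<n_a}n_b^{-1}\psi^a\iota_b\nabla_{[x_b^*,x_a]} .
\end{multline*}
Since $n_b^{-1}\nabla_ax_b=\sum_cn_c^{-1}\langle x_b,[x_a^*,x_c]\rangle x_c$, the second sum equals
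$$\sum_{n_c>n_a}n_c^{-1}\psi^a\nabla_{[x_c^*,x_a]}\iota_c.$$
The third sum may be extended to $n_b\le n_a$, because $\lie g_0$ annihilates $\bK$. For $n_b\le n_a$ we have
$$
n_b^{-1}\iota_b\nabla_{[x_b^*,x_a]}=n_b^{-1}\nabla_{[x_b^*,x_a]}\iota_b+n_a^{-1}\iota([x_b,[x_b^*,x_a]]).
$$
The $x_b^*$ with $n_b=i$ form an orthonormal basis of $\LL_{-i}$, and the formula follows.
\end{proof}

\subsection{}\label{HAR50}
For $n_e<N$ set $T_e=\sum_a\psi^aD(\pi_V[x_a,x_e])$. Its adjoint is
\begin{equation}\label{Tstar}
T_e^*=\sum_{b}\sum_{n_c\ge N}n_b^{-1}\langle[x_b^*,x_c],x_e\rangle\,s^c\iota_b,\qquad\text{so that}\quad (T_e^*\omega)(v)=-\iota(J^{-1}[x_e^*,v])\,\omega(v).
\end{equation}

\begin{lem}
We have
$$
\sum_{a,b}n_b^{-1}\psi^aR_{ab}\,\iota_b=\sum_{n_e<N}T_eT_e^*-\sum_an_a^{-1}\psi^a\,\iota\Big(\sum_{i=N-n_a}^{N-1}C_ix_a\Big).
$$
\end{lem}
\begin{proof}
The formula defining $R_{ab}$ also defines operators on $\lie u$ and on $V$. In terms of these,
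$$
R_{ab}=-\sum_{n_c\ge1}\psi^c\iota(R_{ab}x_c)-\sum_{n_c\ge N}s^cD(R_{ab}x_c)\qquad\text{on }\bM.
$$
On $\lie u$, equation \eqref{torsion} and the Jacobi identity give
$$
R_{ab}x_c-R_{cb}x_a=\pi\big([[x_b^*,x_a],x_c]+[x_a,[x_b^*,x_c]]-[x_b^*,[x_a,x_c]]\big)=0 .
$$
Since $\psi^a\psi^c$ is skew in $a$ and $c$, the first sum contributes nothing. On $V$ the Jacobi identity gives $R_{ab}v=-\pi_V[x_a,(1-\pi_V)[x_b^*,v]]$. The left hand side of the lemma is therefore
$$
\sum_{n_e<N}\ \sum_{a,b}\ \sum_{n_c\ge N}n_b^{-1}\langle[x_b^*,x_c],x_e\rangle\,\psi^as^cD(\pi_V[x_a,x_e])\,\iota_b .
$$
The operator $\sum_eT_eT_e^*$ is the same expression with $s^c$ and $D$ interchanged. It thus exceeds the left hand side by
$$
\sum_{n_e<N}\sum_{a,b}n_b^{-1}\langle\pi_V[x_a,x_e],[x_b,x_e]\rangle\,\psi^a\iota_b .
$$
The scalar product here is $\langle[x_e^*,[x_e,x_a]],x_b\rangle$ if $n_e\ge N-n_a$, and is zero otherwise.
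\end{proof}

\subsection{}\label{HAR70}
Let $J^*$ be the automorphism of the algebra $\bM$ which sends $\psi^a$ to $n_a\psi^a$ and fixes the $s^a$.

\begin{prop}
On $\bK$ we have $dd^*+d^*d=\square+\sum_{n_e<N}T_eT_e^*$. The subalgebra $J^*\bB$ consists of $d$-cocycles and maps isomorphically onto $H^*(\bK,d)$.
\end{prop}
\begin{proof}
Let $x\in\LL_n$. Then
$$\langle C_ix,x\rangle=\tr(\ad x^*\ad x\,|\,\LL_i)=\tr(\ad x\,\ad x^*\,|\,\LL_{i+n}).$$
The element $[x,x^*]$ lies in the simple Lie algebra $\lie g_0$, so it has trace zero on $\LL_{i+n}$. Hence $\langle C_ix,x\rangle=\langle C_{i+n}x,x\rangle$, and so $C_i=C_{i+n}$ on $\LL_n$. It follows that the sum of $n$ consecutive operators $C_i$ on $\LL_n$ does not depend on where it starts. The last terms of Lemmas~\ref{HAR30} and~\ref{HAR50} therefore cancel, which proves the formula.

All the summands in the formula are positive semidefinite. So $\omega\in\bK$ is harmonic if and only if it is killed by all $\nabla_a$ and all $T_e^*$. For $x\in\lie u$, the operator $\nabla_x$ on $\lie u$ is $J^{-1}(\ad x)J$. Thus $J^*$ carries the natural action of $x$ on $\bM$ to $\nabla_x$. The $x_e^*$ with $n_e<N$ span $\LL_{\ge1-N}$, so \eqref{Tstar} shows that the harmonic forms are exactly the elements of $J^*\bB$. The last assertion is the Hodge decomposition of each weight component.
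\end{proof}

\section{The algebra of basic forms}\label{INV}

\subsection{}\label{INV10}
Define $\xi\in\lie h\cap\lie g_0$ by
$$
\alpha_i(\xi)=\begin{cases}N+\delta,&\sigma\alpha_i=\alpha_i,\\ N,&\text{otherwise.}\end{cases}
$$
For a positive root $\alpha$ we have $\alpha(\xi)=N\het\alpha+\delta\lambda(\alpha)$. Here $\lambda(\alpha)$ is the sum of the coefficients in $\alpha$ of the simple roots fixed by $\sigma$. Choose non-zero scalars $c_i$ so that
$$
\be=\sum_ic_i\,e_i\,z^{\alpha_i(\xi)}
$$
lies in $V$. This is possible, since $\sigma$ has every $k$th root of unity as an eigenvalue on the span of an orbit of length $k$.

Let $\rho^\vee\in\lie h\cap\lie g_0$ take the value $1$ on every simple root. To a vector $x\in\LL_n$ on which $\lie h\cap\lie g_0$ acts by $\beta$ we assign the \emph{bidegree}
$$(-\beta(\rho^\vee),\ n-\beta(\xi)).$$
Then $\be$ has bidegree $(-1,0)$. A $\lie g_0$-invariant multilinear form of weight $n$ vanishes on bihomogeneous arguments unless their bidegrees add up to $(0,n)$.

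Let $\theta$ be either an element of $\cE$ or the differential of an element of $\cF$. Suppose that its coefficients have polynomial degree $h$ and that its weight is $n$. By what we have just said, the functional $\theta(\be)$ vanishes on every bihomogeneous vector whose bidegree is not $(h,n)$. We call $(h,n)$ the bidegree of $\theta$.

For $E_{j,n}$ and $dS_{j,n}$ the bidegree is $(m_j,n)$. For $d\phi$ and $\eta$ we have $h=2$ in type $E_6$, while for $k=3$ we have $h=1$ and $3\nmid n$. Consequently the elements of $\cE$ have distinct bidegrees, and so do the $df$ with $f\in\cF$.

\subsection{}\label{INV30}
The next lemma explains the choice of the numbers $p_j$.

\begin{lem}
The functionals $\theta(\be)$, $\theta\in\cE$, on $\lie u$ are linearly independent. So are the functionals $df(\be)$, $f\in\cF$, on $V$.
\end{lem}
\begin{proof}
By \ref{INV10} it is enough to show that each of them is non-zero. Let $u_j$ be the gradient of $I_j$, for the Killing form, at the regular nilpotent element $e=\sum c_ie_i$. It commutes with $e$ and is a combination $\sum u_{j,\alpha}$ of root vectors of height $m_j$. It is non-zero because the $dI_j$ are linearly independent at every regular element \cite{Ko}. By equivariance, the gradient of $I_j$ at $\be$ is $\sum u_{j,\alpha}z^{\alpha(\xi)}$.

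We claim that every simple root occurs in some $\alpha$ with $u_{j,\alpha}\ne0$. If not, there is a simple root $\alpha_i$ which does not occur but is adjacent to one that does. Then $(\alpha,\alpha_i)<0$ for some $\alpha$ with $u_{j,\alpha}\neq 0$, and so $[e_i,u_j]\ne0$. But $c_i[e_i,u_j]$ is the part of $[e,u_j]=0$ supported on the roots containing $\alpha_i$. This contradiction proves the claim.

Choose $\alpha$ with $u_{j,\alpha}\neq0$ which contains $\alpha_n$ if $\lie g$ is $D_{n+1}$ and $k=2$, and which contains $\alpha_1$ in all other cases. Then $\delta\lambda(\alpha)\le\kappa_j$, as the following list shows.
\begin{itemize}
\item In type $A_{2n}$ we have $\lambda=0$.
\item In type $A_{2n-1}$ we have $\alpha=\alpha_1+\dots+\alpha_j$.
\item In type $D_{n+1}$ with $k=2$ we have $\lambda(\alpha)\le m_j-1$.
\item In type $E_6$, roots containing $\alpha_1$ of heights $1,4,5,7,8,11$ have $\lambda$ at most $0,2,2,3,3,5$ respectively.
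\item For $k=3$, roots containing $\alpha_1$ of heights $1,3,5$ have $\lambda=0,1,2$.
\end{itemize}
Thus $p=\alpha(\xi)\le p_j$, and the coefficient $g$ of $z^p$ in the gradient at $\be$ is non-zero.

Since $dI_j(\be)$ maps $\LL$ to $z^{\epsilon_j}\bc[z^{\pm k}]$, the element $g$ is orthogonal under the Killing form to $\lie g_s$ unless $p+s\equiv\epsilon_j$. So for $n\equiv\epsilon_j$ the functional $[z^n]dI_j(\be)$ is non-zero on $\LL_{n-p}$. If $n\ge p_j+r$, this space lies in $\LL_{\ge r}$. Taking $r=1$ and $r=N$ disposes of $E_{j,n}$ and $S_{j,n}$.

It remains to see that $d\phi$ is non-zero at the leading coefficient $\be_N\ne0$ of $\be$. For $k=3$ this holds because $\phi$ is a non-degenerate quadratic form. For $E_6$, let $\lie s\cong\lie{sl}_3\oplus\lie{sl}_3$ be the subalgebra attached to the four nodes moved by $\sigma$. Then $\lie s\cap\lie g_1$ is the adjoint module of $\lie s\cap\lie g_0\cong\lie{sl}_3$, and $\be_N$ is a regular nilpotent element in it. This module contains $\lie h\cap\lie g_1$, whose conjugates are dense in $\lie g_1$ (see \ref{INV50}). So $\phi$ restricts to a non-zero multiple of $\tr x^3$, and its differential at $\be_N$ is non-zero.
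\end{proof}

\subsection{}\label{INV50}
We turn to the generic point of $V$. In type $A_{2n}$ the involution $\sigma$ is conjugate to $x\mapsto-x^T$, and we let $\lie t$ be a Cartan subalgebra of $\lie g$ contained in $\lie g_1$. In all other cases let $\lie t=\lie h$. Put $\lie t_n=\lie t\cap\lie g_n$. Let $R$ be the set of roots of $\lie t$, and let $R_0$ consist of those which vanish on $\lie t_N$.

In type $A_{2n}$ the set $R_0$ is empty. Otherwise it is the set of roots fixed by $\sigma$. (For $k=3$, note that $\lie t_1$ and $\lie t_2$ are complex conjugate with respect to the real span of the coroots.) Hence a general element $a\in\lie t_N$ has centralizer
$$\lie m=\lie t\oplus\bigoplus_{\alpha\in R_0}\lie g_\alpha,\qquad\text{with}\quad[\lie m,\lie m]\subset\lie g_0.$$
It follows that $\lie g_N=\lie t_N\oplus[\lie g_0,a]$. So the conjugates of $\lie t_N$ under the connected group $G_0$ with Lie algebra $\lie g_0$ are dense in $\lie g_N$. Set
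$$\nu=N|R^+|+\delta|R_0^+|.$$

Let $K$ be the field of fractions of $S(V^\vee)$, and let $F$ be its algebraic closure. Write $\hL$ for the Lie algebra of formal Laurent series $\sum x_nz^n$ with $x_n\in F\otimes\lie g_n$, and let $\bv=\sum s^ax_a\in\hL_{\ge N}$ be the generic point of $V$. The group $P=G_0(F)\ltimes\exp\hL_{\ge1}$ acts on $\hL$ and preserves each $\hL_{\ge r}$.

\begin{lem}
The element $\bv$ is conjugate under $P$ to a series $t$ with coefficients in $F\otimes\lie t$ such that $\alpha(t)$ has order $N+\delta$ for $\alpha\in R_0$ and order $N$ for all other roots.
\end{lem}
\begin{proof}
By density we may conjugate so that the leading coefficient is an element $a\in F\otimes\lie t_N$ with centralizer $\lie m$. We have $\lie g_n=(\lie m\cap\lie g_n)\oplus[a,\lie g_{n-N}]$ over $F$. Conjugating successively by elements $\exp(z^{n-N}w)$, $n>N$, we can therefore bring all the coefficients into $\lie m$. The component of the resulting series in $[\lie m,\lie m]$ is then a series in $z^k$, say $z^{N+\delta}(b+\cdots)$.

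Let $\Disc$ be the invariant polynomial on $\lie g$ which restricts to $\prod_{\alpha\in R}\alpha$ on $\lie t$. On $\lie m$ it is the product of $\det(\ad x\,|\,\lie g/\lie m)$ and the discriminant of $[\lie m,\lie m]$. So $\Disc(\bv)$ has order at least $2\nu$, with equality if and only if $b$ is regular semisimple in $[\lie m,\lie m]$. Equality does hold, because $[z^{2\nu}]\Disc$ is non-zero at a general point of $\lie t_Nz^N+\lie t_0z^{N+\delta}\subset V$. Repeating the first step inside $[\lie m,\lie m][[z^k]]$, with $b$ in place of $a$, completes the proof.
\end{proof}

\subsection{}\label{INV70}
Let $r\in\{1,N\}$. Let $s(r)$ be the sum of the degrees of a homogeneous basis of $\bigoplus_{n\ge r}\lie t_nz^n$ over $\bc[z^k]$. Let $n_j(r)$ be the least integer $n\ge p_j+r$ with $n\equiv\epsilon_j$. Finally, let $o(r)=1$ if $r=N$ and $\phi$ is defined, or if $r=1$ and $\eta$ is defined. Let $o(r)=0$ otherwise.

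\begin{lem}
We have $\sum_jn_j(r)-\nu-s(r)=k\,o(r)$.
\end{lem}
\begin{proof}
Let $k=2$. Then $r$ is odd and $\delta=1$. The table gives $n_j(r)=p_j+r$, and $s(r)=\ell r+\dim\lie t_0$. Since $\sum m_j=|R^+|$, the left hand side is
$$\sum_j\kappa_j-|R_0^+|-\dim\lie t_0.$$
For $A_{2n}$, $A_{2n-1}$, $D_{n+1}$ and $E_6$ this equals respectively
$$
0-0-0,\qquad 2n-n-n,\qquad n^2-n(n-1)-n,\qquad 18-12-4 .
$$

Let $k=3$. Then $\nu=12N+3\delta$, and $\lie t_0,\lie t_1,\lie t_2$ have dimensions $2,1,1$. We find
$$
\begin{array}{c|c|l|c|c}
N\bmod 3&r&(n_1,n_2,n_3,n_4)&\nu&s(r)\\ \hline
1&N&(2N+1,\ 4N+3,\ 4N+4,\ 6N+6)&12N+6&4N+5\\
2&N&(2N+2,\ 4N+2,\ 4N+3,\ 6N+3)&12N+3&4N+4\\
2&1&(N+1,\ 3N+4,\ 3N+2,\ 5N+5)&12N+3&9
\end{array}
$$
and the left hand side is $3$, $3$ and $0$ in the three rows. If $N\equiv1$, passing from $r=N$ to $r=1$ lowers both $\sum n_j(r)$ and $s(r)$ by $4(N-1)$.
\end{proof}

\subsection{}\label{INV90}
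For $r\in\{1,N\}$, let $\mathcal H_r$ be the space of elements of $K\otimes\LL_{\ge r}^\vee$ which vanish on $[\LL_{\ge r-N},\bv]$.

\begin{prop}
The set $\cE$ is a $K$-basis of $\mathcal H_1$, and the $df$, $f\in\cF$, form a $K$-basis of $\mathcal H_N$.
\end{prop}
\begin{proof}
These elements lie in the stated spaces, and they are linearly independent over $K$ by Lemma~\ref{INV30}. To prove that they span we may extend scalars to $F$.

Take $t$ as in Lemma~\ref{INV50}. Write $\hL=\widehat{\lie t}\oplus\hL'\oplus\hL''$, where the coefficients lie respectively in $\lie t$, in the sum of the root spaces for $R\setminus R_0$, and in the sum of those for $R_0$. Then $\ad t$ maps $\hL'_{\ge r-N}$ onto $\hL'_{\ge r}$ and $\hL''_{\ge r-N}$ onto $\hL''_{\ge r+\delta}$. Only multiples of $k$ occur as degrees in $\hL''$, and none of $r,\dots,r+\delta-1$ is such a multiple. Therefore
$$
\hL_{\ge r}=\widehat{\lie t}_{\ge r}\oplus[\hL_{\ge r-N},t].
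$$
The Jacobian of $I_1,\dots,I_\ell$ on $\lie t$ is a non-zero multiple of the product of the positive roots, so at $t$ it has order $\nu$. Conjugating back to $\bv$, we conclude that $(dI_j(\bv))_j$ induces an isomorphism of $F[[z^k]]$-modules
$$
\hL_{\ge r}/[\hL_{\ge r-N},\bv]\ \xrightarrow{\ \sim\ }\ \Gamma\subset\bigoplus_jz^{\epsilon_j}F((z^k)).
$$
Here $\Gamma$ is a lattice, and the determinant of a basis of $\Gamma$ has order $\nu+s(r)$ in $z$.

For large $Q$ the lattice $\Lambda_Q=\bigoplus_jz^{n_j(r)+kQ}F[[z^k]]$ is contained in $\Gamma$. By Lemma~\ref{INV70},
$$\dim_F\Gamma/\Lambda_Q=\ell Q+o(r).$$
Any given element of $\mathcal H_r$ defines a functional on $\Gamma/\Lambda_Q$ once $Q$ is large enough. So do the $\ell Q$ functionals $[z^n]dI_j(\bv)$ with $n\equiv\epsilon_j$ and $n_j(r)\le n<n_j(r)+kQ$. If $o(r)=1$, so does $d\phi$ or $\eta$. These $\ell Q+o(r)$ functionals are independent, hence form a basis of the dual of $\Gamma/\Lambda_Q$.
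\end{proof}

\subsection{}\label{INV110}
For $f\in\cF$ choose $w_f\in V$, of the same bidegree as $df$, with $df(\be)(w_f)=1$. For $\theta\in\cE$ choose $x_\theta\in\lie u$, of the same bidegree as $\theta$, with $\theta(\be)(x_\theta)=1$. Let $Y$ be the polynomial ring in variables $y_f$, $f\in\cF$. Only finitely many $w_f$ lie in each $\LL_n$, so evaluation at $\be+\sum y_fw_f$ defines a homomorphism
$$\tau:S(V^\vee)\to Y.$$

\begin{lem}
The set $\cF$ is algebraically independent, and $\tau$ maps $\bc[\cF]$ isomorphically onto $Y$. For every finite subset $\cE'\subset\cE$, the matrix with entries $\tau(\theta(x_{\theta'}))$, $\theta,\theta'\in\cE'$, is invertible over $Y$.
\end{lem}
\begin{proof}
Suppose that a monomial $y_{f_1}\cdots y_{f_q}$ occurs in $\tau(f)$. It arises by evaluating $f$ on $w_{f_1},\dots,w_{f_q}$ and on $\deg f-q$ copies of $\be$. The first components of the bidegrees must add up to zero, which gives
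$$\deg f_1+\dots+\deg f_q=\deg f.$$
Thus $\deg f_i\le\deg f$, with equality only if $q=1$. In that case $df_1$ and $df$ have the same bidegree, so $f_1=f$. Hence $\tau(f)-y_f$ is a polynomial in the $y_{f'}$ with $\deg f'<\deg f$, and the first assertion follows.

Let $h$ and $h'$ be the polynomial degrees of $\theta$ and $\theta'$. In the same way, a monomial in $\tau(\theta(x_{\theta'}))$ satisfies $\sum\deg f_i=h-h'$. So this entry vanishes if $h<h'$. If $h=h'$ it is the constant $\theta(\be)(x_{\theta'})$, which is $1$ for $\theta=\theta'$ and $0$ otherwise. The matrix is therefore unitriangular.
\end{proof}

\subsection{}\label{INV130}
We can now prove Theorem~\ref{basic}.

\begin{proof}
Let $\omega$ be a basic form. At the generic point it is killed by contraction with $[\LL_{\ge1-N},\bv]$, so it lies in $\ext\mathcal H_1$. By Proposition~\ref{INV90} there is a unique expression
$$\omega=\sum_Ag_A\,\theta_A,\qquad g_A\in K,$$
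where the $\theta_A$ are exterior monomials in a finite subset of $\cE$. By Lemma~\ref{INV110} it suffices to show that $g_A\in\bc[\cF]$.

The forms $\omega$ and $\theta_A$ are $\LL_{\ge0}$-invariant, hence so are the $g_A$. Thus $dg_A\in\mathcal H_N$, and $dg_A$ is a $K$-linear combination of finitely many $df$ with $f\in\cF$. By the Jacobian criterion, $g_A$ is algebraic over $\bc(\cF)$.

Let $\mathcal O$ be the localization of $S(V^\vee)$ at the prime ideal $\ker\tau$. By Lemma~\ref{INV110} it contains $\bc(\cF)$, and this field maps isomorphically onto the residue field of $\mathcal O$. Since $\mathcal O$ is integrally closed, it contains $g_A$. The field $\bc(\cF)[g_A]$ then embeds in the residue field, which forces $g_A\in\bc(\cF)$.

Finally, write $g_A=a_A/b$ with $a_A,b\in\bc[\cF]$. Apply $\tau$ to the equation $b\,\omega=\sum a_A\theta_A$ and evaluate on the vectors $x_\theta$. The invertibility statement in Lemma~\ref{INV110} shows that $\tau(b)$ divides each $\tau(a_A)$ in $Y$. Hence $b$ divides $a_A$ in $\bc[\cF]$.
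\end{proof}

\section{The cohomology of \texorpdfstring{$\LL(N)$}{L(N)}}\label{COH}

\subsection{}\label{COH10}
Let $\bA=J^*\bB$. By Theorem~\ref{basic} it is freely generated by $\cF$ and the elements $J^*\theta$, $\theta\in\cE$. Since $dI_j(v)(Jv)=z\,dI_j(v)/dz$ and $N\ge2$, we have
\begin{equation}\label{diff}
\partial(J^*E_{j,n})=nS_{j,n},\qquad\partial(J^*\eta)=0 .
\end{equation}
Every $S_{j,n}$ is basic, whether or not it belongs to $\cF$. So $\bA$ is stable under $\partial$.

Let $\overline\bA$ be the quotient of $\bA$ by the ideal generated by the $S_{j,n}$ and the $J^*E_{j,n}$ with $n\ge p_j+N$. By \eqref{diff} it inherits the differential $\partial$. It is freely generated by the images $x_{j,n}$ of the $J^*E_{j,n}$ with $(j,n)\in X$, together with the images $y$ of $\phi$ and $x'$ of $J^*\eta$ when these are defined. These elements have the types stated in Theorem~\ref{main}.

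\begin{lem}
We have $\bH(N)\cong H^*(\overline\bA,\partial)$ as bigraded algebras.
\end{lem}
\begin{proof}
Filter the inclusion $(\bA,\partial)\to(\bK,d+\partial)$ by polynomial degree. Proposition~\ref{HAR70} shows that it is a quasi-isomorphism. By Lemma~\ref{HAR10} we get $\bH(N)\cong H^*(\bA,\partial)$.

By \eqref{diff}, the generators which are killed in $\overline\bA$ generate a Koszul complex with cohomology $\bc$. Filter $\bA$ and $\overline\bA$ by the degree in the remaining odd generators. On the associated graded complexes, the quotient map is the augmentation of this Koszul complex tensored with the identity of $\overline\bA$. So it is a quasi-isomorphism.
\end{proof}

\subsection{}\label{COH30}
We now complete the proof of Theorem~\ref{main}.

\begin{proof}
In the classical cases $\overline\bA$ contains no non-constant functions. Hence $\partial=0$, which proves (i).

In the exceptional cases, $\partial x_{j,n}$ is a homogeneous element of $\bc[y]$. It therefore vanishes unless $n=(m_j+1)N$ and $m_j+1=q\deg\phi$ for some $q$, in which case it is a multiple of $y^q$. The value $q=1$ does not occur. Indeed, $E_6$ has no cubic invariant, and for $k=3$ we have $2N\not\equiv\epsilon_1$.

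There is exactly one generator $x_*$ with $q=2$. It has type $(11,6N)$ for $E_6$ and type $(7,4N)$ for $k=3$. We claim that $\partial x_*\ne0$. Let $I_j$ be the corresponding invariant, so that $S_{j,n}(v)=I_j(v_N)$. Apart from $\phi$, the only element of $\cF$ whose weight equals $N$ times its degree is $I_1(v_N)$ in type $E_6$. All the others have larger weight. Hence
$$I_j(v_N)=\beta\,\phi(v_N)^2+\beta'\,I_1(v_N)^{(m_j+1)/2}$$
for some constants $\beta,\beta'$, and $\partial x_*=n\beta y^2$. So it is enough to find $h\in\lie g_N$ with $I_1(h)=0$ and $I_j(h)\ne0$. Let $\varrho$ be a primitive cube root of unity.

For $E_6$, take $h\in\lie t_1$ with $\alpha_1(h)=1$ and $\alpha_3(h)=\varrho$. The non-zero values of the roots at $h$ are the six sixth roots of unity, each taken $8$ times. Hence $\tr(\ad h)^2=0$ and $\tr(\ad h)^6=48$. The invariants of degree $6$ are spanned by $I_1^3$ and $I_j$, so $I_j(h)\ne0$.

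For $k=3$, the line $\lie t_N$ is spanned by an element $h$ on which $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ take the values $1,0,\varrho,\varrho^2$, for a suitable choice of $\varrho$. In the usual coordinates $h=\frac12(1,-1,-1,\varrho^2-\varrho)$, so the Pfaffian is non-zero at $h$. Since $\sigma h=\zeta^Nh$, both $I_1$ and the other quartic generator vanish at $h$. Hence $I_j(h)\ne0$, and the claim follows.

For each generator $x_{j,n}$ with $q>2$, subtract a suitable multiple of $y^{q-2}x_*$ from it. This is a homogeneous change of generators, after which $x_*$ is the only generator with non-zero differential. The cohomology of $\bc[y]\otimes\ext(x_*)$ is $\bc[y]/(y^2)$, and (ii) and (iii) follow.
\end{proof}

\subsection{}\label{COH50}
It remains to deduce Corollary~\ref{MR50}.

\begin{proof}
The algebra $H^*(\lie g)$ is exterior on generators of degrees $2m_j+1$. If $N=kM+1$, then $X$ contains exactly $M$ pairs $(j,n)$ for each $j$. This gives \eqref{propM} in the classical cases. In the exceptional cases one odd generator is replaced by the two generators $x'$ and $y$, which doubles the dimension.

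If $k=3$ and $N=3M+2$, then $X$ contains $M+1$ pairs for each of $j=1,3$ and $M$ pairs for each of $j=2,4$. One generator of degree $7$ is omitted. What remains are the generators of $H^*(\lie g)^{\otimes M}$ together with classes of degrees $3$ and $4$, and the latter account for $\bH(2)$.
\end{proof}

\end{document}
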